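# Generation of arbitrary Chinese characters as stable transverse mode locked laser beams

Claude

*Autonomous unpublished manuscript*

**Abstract:** Transverse mode locking has produced laser beams that resemble several simple Chinese characters. However, these beams were found by tuning the pump, and no rule leads from a given character to a laser that emits it. Such a rule is derived here for a class B laser with an image-rotating ring cavity. For every $n\times n$ bitmap, a closed-form gain profile makes the corresponding dot-matrix beam the only mode at threshold. Its gain advantage over all other modes is of order $n^{-2}$, which is shown to be the best possible order. In the degenerate cavity the locked state is proved stable at every output power. It persists at a single frequency when the modes of different orders are split by up to order $n^{-4}$ of the cavity decay rate. In free space the character only expands and turns rigidly. All results are analytical.

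## 1. Introduction

The spatial structure of light is a resource for displays, particle manipulation and communications, and it is attractive to produce that structure inside the laser. Transverse mode locking (TML) is one way to do so. Degenerate modes can lock into vortex arrays [1], and modes of different frequencies can be pulled to a common frequency [2,3]. Zhang, Gao and Zhao [4] called the second effect restricted TML (R-TML). With microchip lasers they obtained beams similar to 田, 工, 王 and a few other characters. The modal contents were fitted afterwards, and the more complex 福 was assembled by editing three pictures.

More control has been gained since. Shaped pumps select Hermite-Gaussian modes [5] and low-order vortex arrays [6], and numerically optimized pumps select modes or emission directions [7]. General images are available with a programmable element inside the cavity [8]. Spiral beams keep their shape up to scale and rotation [9]. They have been generated in a ring laser with a beam rotator [10] and synthesized from displaced Gaussian beams [11]. In time-frequency analysis, Ramos [12] solved a related inverse problem, for indicator profiles and targets close to the Gaussian. The stability of degenerate lasing states has been studied numerically and near threshold [13]. To our knowledge, none of these works gives a pump for an arbitrary pattern with a guarantee that the pattern is selected and stable.

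In this paper, such a pump is given for every bitmap, and hence for every character of a dot-matrix font. We prove mode selection with a gain margin of optimal order, frequency locking between different orders, and nonlinear stability. The gain profile comes from an exact identity which writes the net loss of any competing field as the integral of a square.

## 2. Theories of transverse mode locking

We first identify the modes that can carry a general character. Let $w(z)$ be the beam radius, $\psi(z)$ the Gouy phase, and $\zeta=\sqrt2(x+iy)/w(z)$. Apart from a common factor, a finite single-frequency superposition propagates in free space as

$$E=\sum_k F_k(\zeta)\,e^{-ik\psi(z)}. \tag{1}$$

Here, $F_k$ collects the modes of order $k$. The highest harmonic of $|E|^2$ in $\psi$ has the coefficient $F_{k_{\max}}\overline{F_{k_{\min}}}\not\equiv0$. So the intensity is independent of $\psi$ only if a single order is present (see also [14]). In particular, frequency locking does not average the Gouy phases in free space, as was assumed in Eq. (3) of [4]. A single order has a definite parity, and its intensity is centrosymmetric. This excludes characters such as 小 and 福.

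We therefore allow rigid rotation. Let $\mathcal F$ be the space of square-integrable fields

$$B=g(\zeta)e^{-|\zeta|^2/2},\qquad g\ \text{entire}. \tag{2}$$

It is spanned by the Laguerre-Gaussian modes $LG_{0l}$, with $g\propto\zeta^l$ and $l\ge0$. By Eq. (1), the scaled intensity at any plane is $|B(\zeta e^{-i\psi})|^2$. These are spiral beams [9]. They turn by $\pi/2$ between the waist and the far field.

In a ring cavity with round-trip time $t_r$, Gouy phase $\psi_r$ and image rotation $\Theta$, these modes have frequencies $\omega_0+l\Delta$, where $\Delta=(\psi_r-\Theta)/t_r$. For $\Delta=0$ they form a photonic lowest Landau level [15]. We assume that only this family oscillates, the others being suppressed, for example, by spectral filtering. We also assume one direction, one polarization, uniform loss, and a thin gain medium at line center. The class B equations are then

$$\partial_tA=T_DA-A-i\delta LA,\qquad \partial_tD=\gamma\left[P-D(1+|A|^2)\right]. \tag{3}$$

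Here, time is in units of the inverse field decay rate $1/\kappa$, $\delta=\Delta/\kappa$, and $\gamma>0$ is the inversion decay rate in units of $\kappa$. The inversion $D$ and the pump $P$ vanish outside a bounded region $\Omega$. The operator $T_D$ multiplies by $D$ and projects onto $\mathcal F$, so that $\langle B,T_DB\rangle=\int D|B|^2$. The order operator $L$ acts on $g$ as $\zeta\,\partial$, with $\partial=\partial/\partial\zeta$. No cutoff is placed on $l$. The case $\delta\ne0$ is R-TML.

Three standard properties of $\mathcal F$ will be used.

- Multiplication of $g$ by $\zeta$ is adjoint to $\partial$. Hence $\mathcal DB:=(g'-\bar\zeta g)e^{-|\zeta|^2/2}$ satisfies $\|\mathcal DB\|=\|B\|$.
- Every field obeys $|B(\zeta)|\le\|B\|/\sqrt\pi$.
- For entire $F$ and any $\zeta_0$, one has $|F|e^{-|\zeta|^2/2}=|\tilde F|e^{-|\zeta-\zeta_0|^2/2}$ with $\tilde F$ entire. So the mean-value inequality and the maximum principle hold for this quantity on sets of fixed size, up to constants independent of position. The same is true with the weight $e^{-|\zeta|^2}$.

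## 3. Designs and Results

The design and the results are shown first, and their derivations follow.

Pixels are placed at $p=\sqrt{2\pi}(j+ik)$ with integer $j,k$. The frame is $j,k\in J$, where $J$ consists of $n$ consecutive integers including 0. A *picture* is a set of amplitudes $a_p\in[\beta,1]$ on the frame, with $\beta>0$, whose nearest neighbors differ by a factor of at most 10. With $\beta=0.1$, every bitmap is allowed: take $a_p=1$ on the strokes and $a_p=0.1$ elsewhere. Below, $c$ and $C$ are positive constants that depend only on $\beta$.

Put $b_j=10^{-\operatorname{dist}(j,J)}$. Outside the frame, let $a_p$ be $b_jb_k$ times the amplitude of the nearest frame pixel. The factor-10 condition then holds everywhere, and $\beta b_jb_k\le a_p\le b_jb_k$. Define

$$G_p=e^{-|\zeta-p|^2/2+i\operatorname{Im}(\bar p\zeta)},\qquad A_0=\sum_pa_pG_p,\qquad \rho=\sum_pa_p^2|G_p|^2. \tag{4}$$

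Here, $G_p\in\mathcal F$ is a displaced Gaussian beam. Such sums are familiar from spiral beams [11], and similar modulated vortex lattices describe rotating condensates [16]. At the pixel centers all the phases are multiples of $2\pi$. Since $(\sum_re^{-\pi r^2})^2<1.181$,

$$a_p\le A_0(p)\le a_p+0.181. \tag{5}$$

For a bitmap, the intensity is therefore at least 1 on every stroke pixel and below 0.08 on every background pixel.

The gain profile is

$$D_0=1-\frac{h}{2\sup|h|},\qquad h=\frac{\nabla^2\left(|A_0|^4/\rho\right)}{4|A_0|^2}. \tag{6}$$

We will see that $h$ is smooth and bounded, so $1/2\le D_0\le3/2$. Let $u_0=A_0/\|A_0\|$, and let $\Omega$ be the frame enlarged by $m$ pixels on each side.

**Theorem.** Take any $n\times n$ picture and any tolerance $0<\eta\le1/2$. Suppose that

$$10^{-m}+|\delta|\,n^2\le c\,\eta\,n^{-2}. \tag{7}$$

Then there are a unit field $u$ with $\|u-u_0\|\le\eta$, and an inversion $D_*$ equal on $\Omega$ to a constant multiple of $D_0$, with the following properties.

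**(i) Locking.** For every $s>0$, put $A_*=\sqrt{s|\Omega|}\,u$ and

$$P=D_*\left(1+|A_*|^2\right). \tag{8}$$

Then Eq. (3) has the single-frequency solution $A=A_*e^{-i\delta\bar lt}$, $D=D_*$, where $\bar l=\langle u,Lu\rangle$.

**(ii) Selection.** One has $\langle q,T_{D_*}q\rangle\le(1-\lambda)\|q\|^2$ for all $q\perp u$, with $\lambda\ge cn^{-2}$. At $P=D_*$, the mode $u$ is at threshold and all other modes decay at a rate of at least $\lambda$.

**(iii) Stability.** For $\delta=0$, the solution is locally exponentially stable in $\mathcal F\times L^2(\Omega)$, up to a global phase, for all $s>0$ and $\gamma>0$. For $\delta\neq0$, the same holds if $\eta\le\eta_1(s,\gamma)$, where $\eta_1>0$ is independent of the picture and of $n$.

**(iv) Optimality.** For $\delta=0$, suppose that any bounded inversion $D\ge0$ on any bounded region selects a unit field within distance $1/2$ of $u_0$, in the sense of (ii). Then its margin satisfies $\lambda\le Cn^{-2}$.

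Thus a border of $O(\log(n/\eta))$ pixels is enough. The pixel amplitudes of $\|A_0\|u$ differ from those in Eq. (5) by at most $C\eta$ in root mean square, by the mean-value inequality. The locked frequency is the mean of the mode frequencies weighted by modal *power*, as in cooperative frequency locking [2]. For $\delta=0$, Eq. (8) gives one stable branch with a fixed beam shape from threshold to arbitrary power. In particular, 福 and every other character of a $16\times16$ font can be emitted by the same cavity, with only the pump changed.

**Size of the target field.** The amplitudes $a_p$ change at most exponentially with distance, while the $G_p$ decay as Gaussians. Also $\mathcal DG_p=(\bar p-\bar\zeta)G_p$. Hence, within three pixel spacings of any $p$,

$$|A_0|+|\mathcal DA_0|\le Ca_p,\qquad ca_p^2\le\rho\le Ca_p^2,\qquad |\partial\log\rho|+|\partial\bar\partial\log\rho|\le C. \tag{9}$$

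A lower bound holds on the grid lines. On the line $\zeta=X+i\sqrt{2\pi}k$, all terms of row $k$ have the same phase $e^{-i\sqrt{2\pi}kX}$. Their sum has modulus $S(X)=\sum_ja_{jk}e^{-(X-\sqrt{2\pi}j)^2/2}$. Row $k\pm r$ contributes at most $10^re^{-\pi r^2}S(X)$, and

$$2\sum_{r\ge1}10^re^{-\pi r^2}<0.87.$$

So $|A_0|\ge0.13\,S(X)$. Columns are treated in the same way. If $\square_p$ is the grid cell with lower left corner $p$, we obtain

$$|A_0|\ge ca_p\quad\text{on the boundary of }\square_p. \tag{10}$$

All vortices therefore lie inside the cells. Equations (5) and (9) and the mean-value inequality also give

$$cn^2\le\|A_0\|^2\le Cn^2,\qquad \|Lu_0\|^2\le\int|\zeta|^4|u_0|^2\le Cn^4,\qquad \int_{\mathbb C\setminus\Omega}|u_0|^2\le C\,100^{-m}. \tag{11}$$

**The gain identity.** Write $A_0=fe^{-|\zeta|^2/2}$ and $\chi=e^{-2|\zeta|^2}/\rho$. Since $\nabla^2=4\partial\bar\partial$, Eq. (6) becomes

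$$\begin{aligned}h&=e^{|\zeta|^2}\left[4|f'|^2\chi+4\operatorname{Re}(f'\bar f\,\bar\partial\chi)+|f|^2\partial\bar\partial\chi\right]\\&=\rho^{-1}\left[\,|2\mathcal DA_0-A_0\,\partial\log\rho|^2-(2+\partial\bar\partial\log\rho)|A_0|^2\right].\end{aligned} \tag{12}$$

Thus $h$ is smooth at the vortices, and $|h|\le C$ by Eq. (9).

Take $B$ as in Eq. (2) with polynomial $g$. Multiply the first line of Eq. (12) by $|B|^2$ and integrate by parts, using $\bar\partial f=\bar\partial g=0$. This gives

$$\int h|B|^2=\int\chi\left[4|f'g|^2-4\operatorname{Re}\left(f'g\,\overline{(fg)'}\right)+|(fg)'|^2\right].$$

The bracket equals $|2f'g-(fg)'|^2$, so

$$\int h|B|^2=\int\frac{W^2}{\rho},\qquad W=|f'g-fg'|\,e^{-|\zeta|^2}=|B\,\mathcal DA_0-A_0\,\mathcal DB|. \tag{13}$$

Both sides are continuous in $B$ by Eq. (9), so the identity holds on all of $\mathcal F$. Its right side vanishes only when $g/f$ is constant. Therefore $T_{D_0}\le1$, and $A_0$ is the only eigenvector with eigenvalue 1.

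The same calculation with $\rho=1$ applies to every nonzero $A\in\mathcal F$. It shows that, for small $\epsilon>0$, the positive gain

$$D=1+\epsilon\left(|A|^2-2\big|\nabla|A|\big|^2\right)$$

has $A$ as its unique highest-gain mode. The weight $\rho$ is what provides a margin against distant modes. The squared Wronskian in Eq. (13) is also the form of Haldane's first pseudopotential [17].

**The gain margin.** We estimate the quotient $v=B/A_0$ by a Poincaré inequality, an idea used in Gabor phase retrieval [18]. By Eq. (10), $v$ is holomorphic near the grid, and $|v'|=W/|A_0|^2$ there.

Let $\mu_p$ be the maximum of $|v'|$ on the boundary of $\square_p$. Apply the mean-value inequality to $W^2$ on the unit disk around a point where this maximum is attained. Equations (9) and (10) bound $a_p^2\mu_p^2$ by $C\int W^2/\rho$ over that disk. The disks have bounded overlap, so

$$\sum_pa_p^2\mu_p^2\le C\int h|B|^2. \tag{14}$$

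For any constant $v_*$, we have $|B-v_*A_0|\le Ca_p(|v(p)-v_*|+\mu_p)$ on the boundary of $\square_p$. The maximum principle extends this bound to the whole cell. Hence

$$\|B-v_*A_0\|^2\le C\sum_pa_p^2\left(|v(p)-v_*|^2+\mu_p^2\right). \tag{15}$$

For a sequence $v_j$ and $j>0$, the Cauchy-Schwarz inequality gives

$$|v_j-v_0|^2\le\frac{n+1}{b_j}\sum_{0\le i<j}b_i|v_{i+1}-v_i|^2,$$

because $\sum_{0\le i<j}b_i^{-1}\le(n+1)/b_j$. Multiply by $b_j^2$, sum over $j>0$, and use $\sum_{j>i}b_j\le(n+1)b_i$. With the mirrored estimate for $j<0$, this yields

$$\sum_jb_j^2|v_j-v_0|^2\le Cn^2\sum_jb_j^2|v_{j+1}-v_j|^2.$$

The variance under a product measure is at most the sum of the averaged variances in each coordinate. Apply this to the weights $b_j^2b_k^2$, and take $v_*$ to be the weighted mean of $v(p)$. Neighboring values of $v$ differ by at most $\sqrt{2\pi}\mu_p$, and $\beta b_jb_k\le a_p\le b_jb_k$. Thus

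$$\sum_pa_p^2|v(p)-v_*|^2\le Cn^2\sum_pa_p^2\mu_p^2.$$

Together with Eqs. (6), (14) and (15), this proves

$$\langle q,T_{D_0}q\rangle\le(1-\lambda_0)\|q\|^2\quad(q\perp u_0),\qquad \lambda_0=cn^{-2}\le\tfrac12. \tag{16}$$

**Frequency locking with a finite pump.** Let $T$ be the gain operator of $D_0$ restricted to $\Omega$. Since $0\le T\le T_{D_0}$, it also obeys Eq. (16). Put $L_0=L-\langle u_0,Lu_0\rangle$ and

$$\varepsilon=\|(T-1)u_0\|+|\delta|\,\|L_0u_0\|.$$

By Eq. (11), the constant in Eq. (7) can be chosen so that $\varepsilon\le\eta\lambda_0/20$.

For a complex number $\tau=\tau_1+i\tau_2$ with $|\tau|\le2\varepsilon$, define

$$K_\tau=(1+\tau_1)T-1-i\delta L_0+i\tau_2.$$

Then $K_\tau u_0=\tau u_0+e_\tau$ and $K_\tau^\dagger u_0=\bar\tau u_0+e'_\tau$, where $\|e_\tau\|,\|e'_\tau\|\le1.1\varepsilon$.

Let $Q$ project onto $u_0^\perp$. On that subspace, $QK_\tau Q$ is a skew-adjoint operator plus a bounded self-adjoint operator that is at most $-0.9\lambda_0$. It is therefore invertible, and

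$$r_\tau=-(QK_\tau Q)^{-1}Qe_\tau,\qquad \|r_\tau\|\le\frac{1.1\varepsilon}{0.9\lambda_0}\le\frac{\eta}{16}.$$

The equation $K_\tau(u_0+r_\tau)=0$ now reduces to

$$\tau=-\langle u_0,e_\tau\rangle-\langle e'_\tau,r_\tau\rangle.$$

The right side is continuous in $\tau$ and has modulus at most $2\varepsilon$. Brouwer's theorem gives a solution. Fix it, and write $r=r_\tau$.

Set $u=(u_0+r)/\|u_0+r\|$, $D_*=(1+\tau_1)D_0$ on $\Omega$, and $M=T_{D_*}-1$. Then $\|u-u_0\|\le\eta$, and $1/4\le D_*\le2$ on $\Omega$. The real and imaginary parts of $\langle u,K_\tau u\rangle=0$ give

$$\langle u,Mu\rangle=0,\qquad Mu=i\delta(L-\bar l)u. \tag{17}$$

Substitution in Eq. (3) proves (i).

For (ii), note that $\|Mu_0\|\le3.1\varepsilon\le0.16\lambda_0$. Any $q\perp u$ has the form $q=xu_0+q_0$, with $q_0\perp u_0$ and $|x|=|\langle r,q_0\rangle|\le\|q_0\|/16$. So

$$\langle q,Mq\rangle\le\left(\frac{0.16}{256}+\frac{0.32}{16}-0.9\right)\lambda_0\|q_0\|^2\le-\lambda\|q\|^2,\qquad\lambda=\frac{\lambda_0}{2}. \tag{18}$$

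The operator $M-i\delta(L-\bar l)$ annihilates $u$. It is thus block triangular, and its block on $u^\perp$ decays at a rate of at least $\lambda$. This proves (ii).

We also need the size of $\nu=\|Mu\|$. It is zero for $\delta=0$ by Eq. (17). In general, $-1\le QMQ\le0$, so

$$\|QMr\|^2\le-\langle r,Mr\rangle=\operatorname{Re}\langle r,e_\tau\rangle\le1.4\,\varepsilon^2/\lambda_0.$$

It follows that $\nu\le\|Mu_0\|(1+\|r\|)+\|QMr\|\le5\varepsilon/\sqrt{\lambda_0}$, and hence

$$\nu^2\le\eta^2\lambda. \tag{19}$$

**Nonlinear stability.** Because $\sup|A|\le\|A\|/\sqrt\pi$, Eq. (3) is a unitary linear flow plus a smooth vector field on $\mathcal F\times L^2(\Omega)$. It is locally well posed. It also preserves the domain of $L$, since $\Omega$ is bounded. We calculate for data in that domain, and the conclusion extends by continuity.

In the frame of the locked frequency, write

$$A=e^{i\varphi(t)}(A_*+B),\qquad B=\alpha u+q,\qquad D=D_*+d.$$

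Here, $q\perp u$, and $\varphi$ is chosen so that $\alpha$ is real. Then

$$\begin{aligned}\dot B+i\dot\varphi(A_*+B)&=MB-i\delta(L-\bar l)B+T_d(A_*+B),\\ \dot d&=-\gamma\left[(1+|A|^2)d+D_*\left(2\operatorname{Re}\bar A_*B+|B|^2\right)\right].\end{aligned} \tag{20}$$

Define

$$H=\frac12\|B\|^2+\int_\Omega\frac{d^2}{4\gamma D_*},\qquad N^2=\int_\Omega(1+|A_*|^2)\,d^2,\qquad Y=\frac1{\|A_*\|}\int_\Omega d.$$

Note that $|Y|\le\|d\|/\sqrt s\le N/\sqrt s$. Let $O_k$ denote terms of order $(\|B\|+\|d\|)^k$.

In $\dot H$, the terms with $\dot\varphi$ and $L$ vanish, and the two exchange terms $\int d\operatorname{Re}\bar A_*B$ cancel. By Eqs. (17) and (18),

$$\begin{aligned}\dot H&=\langle B,MB\rangle-\int_\Omega\frac{(1+|A|^2)d^2}{2D_*}+\frac12\int_\Omega d|B|^2\\&\le-\lambda\|q\|^2-\frac{N^2}{4}+2\nu|\alpha|\|q\|+O_3.\end{aligned} \tag{21}$$

Damping of $\alpha$ comes from the product $\alpha Y$. Put $Z=\int_\Omega|u||A_*|d$, so that $|Z|\le N$. Equations (17) and (20) give

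$$\dot\alpha=2\operatorname{Re}\langle Mu,q\rangle+Z+O_2,\qquad \dot Y=-\gamma\left[Y+Z+2\alpha+2\operatorname{Re}\langle Mu,q\rangle\right]+O_2.$$

By Young's inequality,

$$\frac{d}{dt}(\alpha Y)\le-\gamma\alpha^2+C_1\left(N^2+\nu^2\|q\|^2\right)+O_3,\qquad C_1=\frac2{\sqrt s}+2\gamma\left(1+\frac1{\sqrt s}\right)^2.$$

Choose $\theta=\theta(s,\gamma)>0$ so small that $\theta C_1\le1/8$ and $V=H+\theta\alpha Y$ lies between $H/2$ and $2H$. Use $2\nu|\alpha|\|q\|\le\theta\gamma\alpha^2/2+2\nu^2\|q\|^2/(\theta\gamma)$ in Eq. (21). Then

$$\dot V\le-\left(\lambda-C_2\nu^2\right)\|q\|^2-\frac{N^2}{8}-\frac{\theta\gamma}{2}\alpha^2+O_3,\qquad C_2=\frac18+\frac2{\theta\gamma}. \tag{22}$$

If $\delta=0$, then $\nu=0$. Otherwise, take $\eta\le\eta_1=(2C_2)^{-1/2}$ and use Eq. (19). In both cases $\dot V\le-c_1\lambda V+O(V^{3/2})$, with $c_1=c_1(s,\gamma)>0$. Small perturbations therefore decay exponentially, which proves (iii).

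**Limits for any pump.** We use a sum rule of the kind familiar from the single-mode approximation [19]. Let $D\ge0$, and let the unit field $u=ge^{-|\zeta|^2/2}$ satisfy $T_Du=u$ with margin $\lambda$. Put $u_+=\zeta u$ and $u_-=g'e^{-|\zeta|^2/2}$. Then

$$\mathcal Du=u_--\bar\zeta u,\qquad \|u_+\|^2=\|u_-\|^2+1,\qquad \int D\,\bar u\,\zeta u_-=\langle T_Du,Lu\rangle=\|u_-\|^2.$$

Expanding $\int D|\mathcal Du|^2$ gives

$$\langle u_+,(1-T_D)u_+\rangle+\langle u_-,(1-T_D)u_-\rangle=1-\int D|\mathcal Du|^2\le1.$$

Let $\sigma^2$ be the mean square radius of $|u|^2$ about its centroid. The parts of $u_+$ and $u_-$ orthogonal to $u$ have squared norms $\sigma^2$ and $\sigma^2-1$. Hence

$$\lambda\le\frac1{2\sigma^2-1}. \tag{23}$$

By Eqs. (9) and (11), $|u_0|^2\le Cn^{-2}$. So $u_0$ has at most $1/16$ of its power in any disk of radius $cn$. If $\|u-u_0\|\le1/2$, then $u$ has at least $7/16$ of its power outside that disk. Thus $\sigma^2\ge cn^2$. Since $\sigma^2\ge1$, Eq. (23) gives $\lambda\le1/\sigma^2\le Cn^{-2}$. This proves (iv) and completes the proof of the Theorem. ∎

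The locking range is limited as well. Any single-frequency unit field obeys $(T_D-1)u=i\delta(L-\bar l)u$. Take the imaginary part of its inner product with $Lu=\zeta\,\mathcal Du+|\zeta|^2u$. The Cauchy-Schwarz inequality gives

$$|\delta|\operatorname{Var}(L)\le\sqrt{\bar l+1}\,\sup D. \tag{24}$$

For $u_0$ we have $\bar l\le Cn^2$. For large $n$, the bound $|u_0|^2\le Cn^{-2}$ also gives $\operatorname{Var}(L)=\operatorname{Var}(|\zeta|^2)-\bar l-1\ge cn^4$. So the character is spread over a range of about $n^2$ mode orders, and no inversion of order one can lock it beyond $|\delta|\sim n^{-3}$. The Theorem reaches $n^{-4}$, and the best exponent for stable locking remains open.

## 4. Conclusions

In conclusion, every dot-matrix Chinese character can be generated as one stable, single-frequency, transverse mode locked beam in the class B model of an image-rotating cavity. The gain profile is given in closed form, its margin has the optimal order $n^{-2}$, and the locking survives a finite splitting between mode orders. The beam keeps its shape in free space up to scale and a rigid rotation.

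The results concern Eq. (3), with its single mode family, and not the microchip cavities of [4]. The stability is local, the constants have not been optimized, and no experiment or simulation is reported.

## References

1. M. Brambilla et al., Phys. Rev. A **43**, 5090 (1991).
2. L. A. Lugiato, C. Oldano and L. M. Narducci, J. Opt. Soc. Am. B **5**, 879 (1988).
3. Z. Zhang and C. Zhao, Phys. Rev. Applied **13**, 024010 (2020).
4. Z. Zhang, Y. Gao and C. Zhao, "Generation of Chinese-characters-like modes with transverse mode locked lasers," arXiv preprint (May 2020).
5. F. Schepers, T. Bexter, T. Hellwig and C. Fallnich, Appl. Phys. B **125**, 75 (2019); "Hermite-Gaussian multi-mode excitation in spatial gain shaping approaches for laser resonators," arXiv:2503.02363.
6. Z. Zhang et al., "Transverse mode selective laser with gain regulation by a digital micromirror device," arXiv:2108.03802.
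7. N. Bachelard et al., arXiv:1202.4404; T. Hisch et al., arXiv:1303.5292; A. Cerjan et al., arXiv:1608.08985.
8. S. Ngcobo, I. Litvin, L. Burger and A. Forbes, Nat. Commun. **4**, 2289 (2013); C. Tradonsky et al., Optica **8**, 880 (2021).
9. E. G. Abramochkin and V. G. Volostnikov, Phys. Usp. **47**, 1177 (2004).
10. E. Abramochkin, N. Losevsky and V. Volostnikov, Opt. Commun. **141**, 59 (1997).
11. V. K. Uryupina, K. A. Tselogorodtsev, N. N. Losevsky and E. V. Razueva, Kratk. Soobshch. Fiz. FIAN, no. 7 (2024).
12. J. P. G. Ramos, "Eigenfunctions, free boundaries, and time-frequency localization," arXiv:2607.21590.
13. S. Burkhardt et al., arXiv:1503.03770; D. Liu et al., arXiv:1611.01676.
14. R. Piestun, Y. Y. Schechner and J. Shamir, J. Opt. Soc. Am. A **17**, 294 (2000).
15. N. Schine et al., Nature **534**, 671 (2016).
16. A. Aftalion, X. Blanc and F. Nier, J. Funct. Anal. **241**, 661 (2006).
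17. F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); for the Wronskian form, see "A lattice representation of the Laughlin liquid," arXiv:2612.49005, Appendix B.
18. P. Grohs and M. Rathmair, Comm. Pure Appl. Math. **72**, 981 (2019).
19. S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).
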